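\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Gauge symmetry forces the overlap of spin glasses with independent
exteriors to be exponentially small in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two zero-field Edwards--Anderson systems share the couplings in a box and have
independent couplings outside it. We prove that their mean square overlap in
the box is exponentially small in the dimension, uniformly in the size of the
box and in the temperature. In every dimension $D\ge2$, spin glass order implies
that the distribution of this overlap differs from the one obtained with a
common exterior.
\end{abstract}

\maketitle

In his comment on the work of Newman and Stein \cite{NS}, Parisi \cite{P}
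compared two spin glasses whose couplings agree in a large box and are
independent outside it. He predicted that in zero field their overlap in the box
has distribution $\delta(q)$, and that this differs from the distribution found
with a common exterior. His derivation relies on replica symmetry breaking. Here
I show, with no assumption on the low temperature phase, that the first
statement holds up to an error exponentially small in the dimension $D$. The
second holds in every $D\ge2$ whenever there is spin glass order. I start with
the definitions and with what is already known.

{\bf 1.} Ising spins sit on a torus of side $L$ in dimension $D\ge2$, with
nearest neighbour Hamiltonian $-\sum J_{xy}\sigma_x\sigma_y$. The couplings are
independent and have a common symmetric law, for instance Gaussian or $\pm1$.
The configuration $\sigma$ is drawn from the Gibbs measure at any
$\beta\in[0,\infty]$; at $\beta=\infty$ it is uniform on the ground states. The
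expectation over couplings and spins is $\E$. Averages over sites and other
geometrical choices are written $\Av$.

Only three symmetries will be used. The joint law of $(J,\sigma)$ is translation
invariant. It is invariant under the gauge transformations
$J_{xy}\to\epsilon_x\epsilon_yJ_{xy}$, $\sigma_x\to\epsilon_x\sigma_x$, with
$\epsilon_x=\pm1$. Finally, the law of $J$ is unchanged if the signs of a fixed
set of couplings are reversed. The bounds therefore hold also for pair couplings
of any range, with dependent magnitudes.

{\bf 2.} Let $\Lambda$ be a cube of side $R$, let $I$ be the couplings with both
ends in $\Lambda$, and let $\Lambda_W$ be a central window of side $W\le R$. Put
$q=W^{-D}\sum_{x\in\Lambda_W}\sigma_x\tau_x$. In the first construction of
\cite{P}, $\sigma$ and $\tau$ are replicas of one system, and $P^{(1)}_I$ is the
law of $q$ given $I$. In the second, $\sigma$ and $\tau$ are independent copies
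given $I$, so that each has its own exterior. The law of $q$ given $I$ is then
$P^{(2)}_I$. Parisi takes $W=R\ll L$.

Call $m_1(W)$ and $m_2(W,R)$ the second moments of these laws, averaged over
$I$. For a translate $B$ of $\Lambda$, with inner couplings $J_B$, and for
$x,y\in B$, define $f^B_{xy}=\E[\sigma_x\sigma_y\mid J_B]$. Then
\begin{equation}
m_2(W,R)=\Av_{x,y\in\Lambda_W}\E\big[(f^\Lambda_{xy})^2\big]
=\Av_{x,y\in\Lambda_W}\E\big[f^\Lambda_{xy}\sigma_x\sigma_y\big]\le m_1(W),
\label{m2}
\end{equation}
where the last step is Jensen's inequality. The mean weight that $P^{(2)}_I$
gives to $|q|>\eta$ is at most $m_2/\eta^2$. The prediction
$P^{(2)}_I=\delta(q)$ is the statement that $m_2(R,R)\to0$.

{\bf 3.} The argument of \cite{P} has two ingredients. The overlap should take
the same value in all large regions, and it should vanish by chaos when a finite
fraction of the couplings is changed. For $W\ll R$ the second construction
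describes the average state of the Aizenman--Wehr metastate \cite{AW}. Read
\cite{Read} predicted from replica theory that $m_2$ then decays as a power of
$W$. The construction has been simulated in three \cite{Num3} and two
\cite{Num2} dimensions.

{\bf 4.} The closest rigorous work is Chatterjee's \cite{Ch}. He used gauge
covariance to prove that the overlap of ground states vanishes when each
coupling is resampled with a small probability; see \cite{CKS} for extensions.
He also showed that the central spin product of a bond in a box of side $R$
depends on the boundary condition with probability at least $1/(32R)$. The first
result needs changes of the couplings inside the box, and the second concerns a
single bond. Aronow, Lopatto, Marinari and Parisi \cite{ALMP} found the law of
window overlaps as $D\to\infty$ in a Gaussian field. They treat replicas of one
system, in windows whose size is limited in terms of $D$. At low temperature I
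know of no earlier bound on $m_2$ for large boxes beyond (\ref{m2}).

It may seem that symmetry has nothing more to say, since no coupling in the box
is changed. The way around this is to use several boxes at once. Each box
estimates relative orientations from its own couplings. The true relative
orientations multiply to one around any loop. The estimates cannot do so if the
boxes surround a hole, as we now show.

A {\it route} $\gamma$ is a sequence $x_0,B_1,x_1,\dots,B_k,x_k$, where $B_j$ is
a translate of $\Lambda$ containing $x_{j-1}$ and $x_j$. Its weight is
$f(\gamma)=\prod_jf^{B_j}_{x_{j-1}x_j}$, and its support is the union of its
boxes. A closed route is a {\it ring} if it consists of four consecutive routes
whose supports satisfy $U_1\cap U_3=U_2\cap U_4=\emptyset$.

\medskip\noindent
{\bf Lemma.} {\it The weight of a ring has expectation zero.}
\medskip

To prove this, reverse every coupling between $U_1\cap U_2$ and
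$U_1\setminus U_2$. The law of $J$ is preserved. No reversed coupling has both
ends in $U_2$, in $U_3$ or in $U_4$, so the last three weights do not change. On
the couplings inside $U_1$ the operation is the gauge transformation with
$\epsilon=-1$ exactly on $U_1\cap U_2$. By gauge invariance it multiplies each
$f^B_{xy}$ of the first route by $\epsilon_x\epsilon_y$. This route ends in
$U_1\cap U_2$. It starts in $U_4$, hence outside $U_2$. Its weight therefore
changes sign, which proves the lemma.

We apply the lemma to the whole box, to a smaller window, and to the comparison
of the two constructions. Two examples then show how far symmetry can go.

{\bf 1.} We begin with Parisi's case $W=R$. Define
\[
\kappa_D=\Big(1+\frac D3\Big)\Big(\frac34\Big)^D,
\]
which is less than one for $D\ge2$.

\medskip\noindent
{\bf Theorem 1.} {\it For every even $R$, every $L\ge2R$ and every temperature,}
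\begin{equation}
m_2(R,R)\le\min\Big\{\frac34+2^{-D-1},\ \kappa_D^{1/3}\Big\}.
\label{main}
\end{equation}

Write $m=m_2(R,R)$, $R=2h$ and $\Lambda=[-h,h)^D$. The orthant of $x\in\Lambda$
is given by $u_i(x)=+$ if $x_i\ge0$ and $u_i(x)=-$ otherwise. Let $n(x,y)$ be
the number of coordinates in which $u(x)$ and $u(y)$ differ. For a uniform pair
it is binomial with parameters $D$ and $1/2$.

To a pair $x,y\in\Lambda$ we assign the box $B(x,y)$ whose $i$th side is
\[
[-h,h)\ \text{ if }u_i(x)\ne u_i(y),\qquad
[0,R)\ \text{ if both are }+,\qquad
[-R,0)\ \text{ if both are }-.
\]
It contains $x$ and $y$. Put $Y_{xy}=Y_{yx}=f^{B(x,y)}_{xy}\sigma_x\sigma_y$,
which lies in $[-1,1]$. Translating $B(x,y)$ back to $\Lambda$ moves the pair
$(x,y)$ by a bijection of $\Lambda\times\Lambda$: in each coordinate it
exchanges the cases $++$ and $--$. Hence
\begin{equation}
\Av_{x,y}\E Y_{xy}=\Av_{x,y}\E Y_{xy}^2=m.
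\label{Y}
\end{equation}
The intervals $[0,R)$ and $[-R,0)$ are disjoint on the torus, and the spins
cancel around a loop. The lemma therefore gives
\begin{equation}
\E[Y_{xz}Y_{zy}Y_{yz'}Y_{z'x}]=0
\label{ring}
\end{equation}
whenever there are coordinates $i,j$ such that
\begin{equation}
u_i(x)=u_i(z)\ne u_i(y)=u_i(z'),\qquad u_j(z)=u_j(y)\ne u_j(z')=u_j(x).
\label{cond}
\end{equation}

For the first bound we use a cycle inequality of the kind familiar from Bell
experiments \cite{CHSH}:
\[
y_1+y_2+y_3+y_4\le3+y_1y_2y_3y_4\qquad(-1\le y_a\le1).
\]
Both sides are affine in each variable, so it is enough to check $y_a=\pm1$,
where it is immediate.

Fix $1\le n\le D-1$. Choose uniformly an orthant, two distinct coordinates
$i,j$, and a set $\Delta$ of $n-1$ other coordinates. Take $x$ uniformly in this
orthant. Take $z,y,z'$ independently and uniformly in the orthants obtained by
reversing the coordinates in $\Delta\cup\{j\}$, $\{i,j\}$ and $\Delta\cup\{i\}$
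respectively. Condition (\ref{cond}) holds, and each of the four consecutive
pairs is uniform among the pairs with $n(\cdot,\cdot)=n$. By (\ref{ring}) and
the cycle inequality, the average of $\E Y$ over such pairs is at most $3/4$.
The values $n=0$ and $n=D$ have total probability $2^{1-D}$. Thus
$m\le\frac34+\frac14\,2^{1-D}$.

For the second bound, Jensen's inequality gives
\begin{equation}
m^2\le\Av_z\E\big[(\Av_xY_{xz})^2\big]=\Av_{x,y,z}\E[Y_{xz}Y_{zy}].
\label{jensen}
\end{equation}
Fix $x,y$ and consider the $n=n(x,y)$ coordinates in which their orthants
differ. Classify $z$ by the subset $S$ of these coordinates on which $u(z)$
agrees with $u(x)$. The $2^n$ classes have equal size. Let $Z_S$ be the average
of $Y_{xz}Y_{zy}$ over the class $S$.

If $S\ne S'$ have the same cardinality, there are $i\in S\setminus S'$ and
$j\in S'\setminus S$. Then (\ref{cond}) holds for every $z$ in class $S$ and
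$z'$ in class $S'$, so $\E[Z_SZ_{S'}]=0$. The $Z_S$ thus split into $n+1$
orthogonal families. Bessel's inequality for the constant function $1$, applied
to each family, yields
\[
\sum_S\frac{(\E Z_S)^2}{\E Z_S^2}\le n+1,
\]
with $0/0=0$. Also $\Av_{x,y}\Av_S\E Z_S^2\le\Av_{x,z}\E Y_{xz}^2=m$. By
(\ref{jensen}) and the Cauchy--Schwarz inequality,
\[
m^4\le\big(\Av_{x,y}\Av_S\E Z_S\big)^2
\le m\,\Av_{x,y}\big[(n+1)2^{-n}\big]=m\,\kappa_D .
\]
The last step uses $\Av2^{-n}=(3/4)^D$ and $\Av[n2^{-n}]=(D/3)(3/4)^D$. This
proves Theorem 1.

The theorem also controls changes of size or of boundary condition. Let $\tau$
be any configuration that is independent of $\sigma$ given $I$, for example a
ground state of $\Lambda$ alone with free boundaries. Then
$\E q^2=\Av\E[f^\Lambda_{xy}\tau_x\tau_y]\le m^{1/2}\le\kappa_D^{1/6}$.

{\bf 2.} In high dimension most of a cube is relatively close to one of its
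faces. The effect does not come from this, for it persists in a window deep
inside the box.

\medskip\noindent
{\bf Theorem 2.} {\it There are absolute constants $c,C>0$ such that, for
$2\le W\le R$, $L\ge CR^2/W$ and every temperature,}
\begin{equation}
m_2(W,R)\le\exp(-cDW^2/R^2).
\label{window}
\end{equation}

We use random routes starting from $x_0=0$. At step $j$ choose $a,b$
independently and uniformly in $\Lambda_W$, and put $B_j=\Lambda+x_{j-1}-a$ and
$x_j=x_{j-1}-a+b$. The corresponding matrix on the torus,
\[
A_{xy}=W^{-2D}\sum_{a,b\in\Lambda_W:\ b-a=y-x}f^{\Lambda+x-a}_{xy},
\]
is symmetric. The unit vector $e=L^{-D/2}\sigma$ satisfies $\E[e^TAe]=m_2$. The
spectral theorem, Jensen's inequality and translation invariance give, for
routes $\gamma$ with $2k$ steps,
\[
m_2^{2k}\le\E[e^TA^{2k}e]=\Av_\gamma\E[f(\gamma)\sigma_0\sigma_{x_{2k}}].
\]
We generate the routes in $\mathbb Z^D$. For $L>4kW+2R$ all the boxes that can
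occur fit in the torus without wrapping. Let $\gamma'$ be a second route with
the same endpoint, independent of $\gamma$ given that endpoint. Averaging first
at fixed endpoint and using Cauchy--Schwarz and the lemma, we find
\begin{equation}
m_2^{4k}\le\Av_{\gamma,\gamma'}\E[f(\gamma)f(\gamma')]
\le\Prob(\gamma\text{ followed by the reverse of }\gamma'
\text{ is not a ring}).
\label{bridges}
\end{equation}

The $D$ coordinates of the pair $(\gamma,\gamma')$ are independent. One
coordinate of $\gamma$ is a symmetric random walk $X_j$. Its steps are bounded
by $W$ and have variance $v=(W^2-1)/6\ge W^2/8$. Consider the events
\[
{\cal E}_-=\{X_j+R\le X_{2k}/2\text{ for all }j\le k\},\qquad
{\cal E}_+=\{X_j-R\ge X_{2k}/2\text{ for all }j\ge k\}.
\]
Take $k=\lceil k_0R^2/W^2\rceil$ with $k_0\ge8$, so that $s=\sqrt{kv}\ge R$. The
event ${\cal E}_-$ occurs if $\max_{j\le k}|X_j|\le2s$ and $X_{2k}-X_k\ge8s$.
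These two conditions are independent. The first has probability at least $3/4$
by Kolmogorov's inequality. The probability of the second is bounded below by
the Berry--Esseen theorem, once $k_0$ is a large absolute constant. Hence
$\Prob({\cal E}_-)\ge p$ for an absolute $p>0$.

Reversing the order of the steps preserves the law and the endpoint, and it
exchanges ${\cal E}_-$ with ${\cal E}_+$. So if $X'$ is the same coordinate of
$\gamma'$,
\[
\Prob(X\in{\cal E}_-,\,X'\in{\cal E}_+)
=\Av\big[\Prob({\cal E}_-\mid X_{2k})^2\big]\ge p^2 .
\]
On this event a hyperplane separates the boxes of the first half of $\gamma$
from those of the second half of $\gamma'$. Suppose that in another coordinate
the same happens with $\gamma$ and $\gamma'$ exchanged. Then the four halves
form a ring.

There are $\lfloor D/2\rfloor\ge D/3$ disjoint pairs of coordinates. The right
side of (\ref{bridges}) is therefore at most $(1-p^4)^{D/3}$. Since
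$k\le2k_0R^2/W^2$, Theorem 2 follows with $c=p^4/(24k_0)$.

{\bf 3.} At zero temperature with a continuous coupling law we have $m_1=1$, and
Theorem 1 already separates the two constructions. At positive temperature $m_1$
may be small, so we need a bound proportional to it.

Send $L\to\infty$ along a subsequence on which the joint law of the couplings
and two replicas converges. The limit has the three symmetries, and we define
$m_1$ and $m_2$ in it. For $\beta<\infty$ they are the limits of the finite
volume quantities, because $f^\Lambda_{xy}$ is Lipschitz in $I$ uniformly in
$L$. For every $\beta$ the inequality (\ref{m2}) survives, since
$\|f^\Lambda_{xy}\|_2$ is a supremum over bounded continuous test functions of
$I$. By martingale convergence, for each fixed side $r$,
\begin{equation}
\mu_r\equiv\lim_{R\to\infty}m_2(r,R)
=\Av_{x,y\in\Lambda_r}\E\big[\E[\sigma_x\sigma_y\mid J]^2\big]\le m_1(r).
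\label{mu}
\end{equation}

\medskip\noindent
{\bf Theorem 3.} {\it For every $D\ge2$, $r\ge1$ and $0<\rho\le1$,}
\begin{equation}
\limsup_{R\to\infty,\ R\ {\rm even}}m_2(R,R)\le\kappa_D^{1/4}\mu_r,\qquad
\limsup_{R\to\infty}m_2(\lceil\rho R\rceil,R)\le e^{-cD\rho^2}\mu_r .
\label{relative}
\end{equation}

The proof replaces spins by block variables. Let $Q_x=x+[0,r)^D$, and let $s_x$
be the unit vector formed by the spins of $Q_x$ divided by $r^{D/2}$. Put
\[
M_x=\E[s_xs_x^T\mid J],\qquad\psi_x=M_x^{1/2}s_x .
\]
Then $\E[\psi_x\psi_x^T\mid J]=M_x^2$, and $\E|\psi_x|^2=\E\Tr M_x^2=\mu_r>0$.
When $Q_x,Q_y\subset B$, put
\[
G^B_{xy}=\E[s_xs_y^T\mid J_B],\qquad
K^B_{xy}=(G^B_{xx})^{-1/2}\,G^B_{xy}\,(G^B_{yy})^{-1/2},
\]
with the inverses taken on the ranges. Otherwise let both matrices vanish. We
have $K^B_{yx}=(K^B_{xy})^T$. The conditional Cauchy--Schwarz inequality gives
$\|K^B_{xy}\|\le1$ and $(G^B_{xx})^{1/2}K^B_{xy}(G^B_{yy})^{1/2}=G^B_{xy}$.

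In both schemes above, each pair of consecutive sites is uniformly placed in the
window of its box. As $R\to\infty$ with $r$ and $\rho$ fixed, all but a fraction
$o(1)$ of these sites are farther than $\sqrt R$ from the boundary of the box.
By martingale convergence, $G^B_{xx}-M_x$ tends to zero in mean, on average over
the sites. The same is true of the differences of their squares and of their
square roots, since the matrices are bounded and have fixed size. Consequently
\begin{equation}
\alpha\equiv\Av\E[\psi_x^TK^B_{xy}\psi_y]
=\Av\E[s_x^TG^B_{xy}s_y]+o(1)=m_2+o(1).
\label{alpha}
\end{equation}
For the last step, note that $\E[s_x^TG^B_{xy}s_y]$ is the average of
$\E[(f^B_{x'y'})^2]$ over $x'\in Q_x$ and $y'\in Q_y$. Shifts by at most $r$
change the window average by $O(Dr/W)$.

For a route $\gamma$ with $k$ steps starting at $x$, define the transported
vector
\[
\psi(\gamma)=K^{B_k}_{x_kx_{k-1}}\cdots K^{B_1}_{x_1x}\,\psi_x .
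\]
It satisfies $\E|\psi(\gamma)|^2\le\mu_r$. Suppose that $\gamma$ followed by the
reverse of $\gamma'$ is a ring whose first piece starts at $x$. Let $H$ be the
ordered product of the matrices $K$ around it. Then
\begin{equation}
\E[\psi(\gamma)\cdot\psi(\gamma')]=\E\Tr[HM_x^2]
=\E\Tr\big[H\big(M_x^2-(G^{B_1}_{xx})^2\big)\big].
\label{orth}
\end{equation}
To see the second equality, we may assume that every block lies in both adjacent
boxes, since otherwise $H=0$. The gauge function in the proof of the lemma is
then $+1$ on all of $Q_x$, and $-1$ on all of the block at the end of the first
piece. The gauge factors of the intermediate blocks cancel. The sign reversal
thus changes $H$ into $-H$ and leaves $G^{B_1}_{xx}$ unchanged, so the
subtracted term has expectation zero. Since $\|H\|\le1$, the terms (\ref{orth})
contribute $o(1)$ to the averages below.

For the whole box, let $Z_S$ now be the average of
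$K^{B(y,z)}_{yz}K^{B(z,x)}_{zx}\psi_x$ over $z$ in class $S$. Cauchy--Schwarz
gives
\[
\alpha^2\le\mu_r\Av_z\E\big|\Av_xK^{B(z,x)}_{zx}\psi_x\big|^2
=\mu_r\Av_{x,y}\E[\psi_y\cdot\Av_SZ_S].
\]
Apply Cauchy--Schwarz again and group the sets $S$ by cardinality. The cross
terms within each group are of the form (\ref{orth}). Therefore
\[
\alpha^4\le\mu_r^3\Av_{x,y}\Big[(n+1)4^{-n}\sum_{l=0}^n
\E\Big|\sum_{|S|=l}Z_S\Big|^2\Big]\le\mu_r^4\kappa_D+o(1).
\]
With (\ref{alpha}) this is the first bound in (\ref{relative}).

For the window, replace $f$ by $K$ in the definition of $A$. This gives a
bounded self-adjoint operator on the stationary square integrable vector fields,
with scalar product $\E[\phi_0\cdot\phi'_0]$. Take the unit vector
$\psi/\sqrt{\mu_r}$ and the fixed value $k=\lceil k_0/\rho^2\rceil$. The steps
leading to (\ref{bridges}), together with (\ref{orth}), give
\[
(\alpha/\mu_r)^{4k}
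\le\mu_r^{-1}\Av_{\gamma,\gamma'}\E[\psi(\gamma)\cdot\psi(\gamma')]
\le(1-p^4)^{D/3}+o(1).
\]
This completes the proof of Theorem 3.

Two exact statements follow in every $D\ge2$. First, {\it the averages over $I$
of $P^{(1)}_I$ and $P^{(2)}_I$, with $W=R$, can have a common limit only if that
limit is $\delta(q)$}. Indeed, by (\ref{mu}) and (\ref{relative}) with
$r\to\infty$, the second moment $m$ of a common limit obeys
$m\le\kappa_D^{1/4}m$. The same holds at any fixed ratio $W/R$.

Second, suppose that the overlap of the two systems is homogeneous inside the
box, in the weak sense that
\[
\lim_{r\to\infty}\limsup_{R\to\infty}|m_2(r,R)-m_2(R,R)|=0 .
\]
Then $\mu_r$ and $m_2(R,R)$ have a common limit, and (\ref{relative}) forces it
to be zero. So {\it homogeneity alone implies $P^{(2)}_I\to\delta(q)$ in
probability}. The appeal to chaos in \cite{P} is not needed.

{\bf 4.} The exponent in (\ref{window}) has the best order that the three
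symmetries allow. The example uses correlated sampling with a smooth profile, an
idea taken from work on parallel repetition and foams \cite{Raz,KORW}.

Let $2\le W\le R/8$, $\ell=\lceil R/4\rceil$ and $\chi(a)=(\ell-|a|)_+$. Let
$\varphi(x)$ be the probability distribution proportional to
$\prod_i\chi(x_i)^2$. Give the sites independent unit exponential variables
$t_w$, and let $w(x)$ minimize $t_w/\varphi(x-w)$. If $w(x)\ne x$, join $x$ to
$w(x)$ by a coupling $\pm1$ with an independent fair sign. All other couplings
vanish. Since $t$ decreases from $x$ to $w(x)$, the graph is a forest, and at
zero temperature every coupling is satisfied. For $x,y\in\Lambda_W$ the sites
$w(x),w(y)$ lie in $\Lambda$, so $w(x)=w(y)$ implies $|f^\Lambda_{xy}|=1$.

Let $a_w$ and $b_w$ be the smaller and the larger of $\varphi(x-w)$ and
$\varphi(y-w)$. Both sites choose $w$ if $t_w/a_w<t_{w'}/b_{w'}$ for all
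$w'\ne w$. Since $\sum b_w\le2$, Cauchy--Schwarz gives
\[
\Prob\big(w(x)=w(y)\big)\ge\frac{\sum a_w}{\sum b_w}
\ge\frac14\Big(\sum\sqrt{a_wb_w}\Big)^2
\ge\frac14\Big(1-\frac{3W^2}{2\ell^2}\Big)^{2D}.
\]
In the last step the sum factorizes into normalized autocorrelations of $\chi$
at lags below $W$. We bounded them using $\sum\chi(a)^2\ge2\ell^3/3$ and
$\sum(\chi(a+1)-\chi(a))^2=2\ell$. In this model, whose range depends on $R$, we
thus have $m_2(W,R)\ge\frac14\exp(-96DW^2/R^2)$.

In fixed dimension the error cannot be removed by symmetry and chaos. Consider
the highly disordered model of Newman and Stein \cite{NS94} in $D=2$. Its ground
state satisfies the bonds of the maximal spanning tree of independent continuous
magnitudes $|J_{xy}|$. It has the three symmetries, and $m_1=1$. It is also
chaotic, by the argument of \cite{Ch}: each term in the expansion of
$\sigma_x\sigma_y$ in the signs of the couplings contains a path from $x$ to
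$y$, so resampling a fraction $\eta$ of the bonds leaves a correlation of at
most $(1-\eta)^{{\rm dist}(x,y)}$.

Call a bond strong if its magnitude is above the median, and weak otherwise. The
strong bonds form critical percolation. By the Russo--Seymour--Welsh theorem
\cite{Gr}, a large annulus of fixed shape contains a surrounding open circuit
with probability bounded below, and likewise a dual circuit. So with probability
at least $c'>0$, for all large $R$, a strong circuit surrounds
$\Lambda_{\lceil R/4\rceil}$ and is itself surrounded, within $\Lambda$, by a
dual circuit of weak bonds.

On this event let $\cal S$ consist of the strong bonds inside the dual circuit
and the weak bonds inside the strong circuit. A bond is omitted from the tree
exactly when a path of stronger bonds joins its ends. For a bond of $\cal S$,
such a path can be taken in $\cal S$. If the bond is strong, the path cannot
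cross the dual circuit. If it is weak, the excursions of the path outside the
strong circuit can be replaced by arcs of that circuit.

The part of the tree in $\cal S$ is therefore determined by $I$, and it has the
same connected components as $\cal S$. Hence $|f^\Lambda_{xy}|=1$ for all
$x,y\in\Lambda_{\lceil R/4\rceil}$. For large even $R$ we obtain
\[
c'/256\le m_2(R,R)\le7/8 .
\]
In this model $P^{(2)}$ tends neither to $\delta(q)$ nor to $P^{(1)}$.

Parisi's value for the second construction is thus correct as $D\to\infty$, even
when the box becomes infinite first. The difference he predicted between the two
constructions is present in every ordered phase with $D\ge2$. Both facts follow
from symmetry, so a difference seen at one fixed ratio $W/R$ does not decide
between replica symmetry breaking and the droplet picture. I have not proved
that $P^{(2)}$ is exactly $\delta(q)$ for the Edwards--Anderson model in a fixed
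dimension, nor have I addressed the equality of $P^{(1)}$ with the global
$P(q)$.

\begin{thebibliography}{99}

\bibitem{NS} C. M. Newman and D. L. Stein, Phys. Rev. Lett. {\bf 76}, 515
(1996); see also their response to \cite{P}, adap-org/9603001.

\bibitem{P} G. Parisi, {\it Recent rigorous results support the predictions of
spontaneously broken replica symmetry for realistic spin glasses},
cond-mat/9603101.

\bibitem{AW} M. Aizenman and J. Wehr, Commun. Math. Phys. {\bf 130}, 489 (1990).

\bibitem{Read} N. Read, Phys. Rev. E {\bf 90}, 032142 (2014).

\bibitem{Num3} A. Billoire {\it et al.}, {\it Numerical construction of the
Aizenman--Wehr metastate}, arXiv:1704.01390.

\bibitem{Num2} A. K. Hartmann and A. P. Young, {\it Metastate analysis of the
ground states of two-dimensional Ising spin glasses}, arXiv:2303.16192.

\bibitem{Ch} S. Chatterjee, {\it Spin glass phase at zero temperature in the
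Edwards--Anderson model}, arXiv:2301.04112.

\bibitem{CKS} W.-K. Chen, H. Kim and A. Sen, {\it Disorder chaos in short-range,
diluted, and L\'evy spin glasses}, arXiv:2404.09409.

\bibitem{ALMP} P. M. Aronow, P. Lopatto, E. Marinari and G. Parisi, {\it The
local overlap law for the Edwards--Anderson model in high dimension},
arXiv:2612.47098.

\bibitem{CHSH} J. F. Clauser, M. A. Horne, A. Shimony and R. A. Holt, Phys. Rev.
Lett. {\bf 23}, 880 (1969).

\bibitem{Raz} R. Raz, {\it A counterexample to strong parallel repetition},
Proc. 49th IEEE FOCS (2008).

\bibitem{KORW} G. Kindler, R. O'Donnell, A. Rao and A. Wigderson, {\it Spherical
cubes and rounding in high dimensions}, Proc. 49th IEEE FOCS (2008).

\bibitem{NS94} C. M. Newman and D. L. Stein, Phys. Rev. Lett. {\bf 72}, 2286
(1994).

\bibitem{Gr} G. Grimmett, {\it Percolation}, 2nd ed. (Springer, 1999),
Sec.~11.7.

\end{thebibliography}

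\end{document}
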